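\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\eps{\epsilon}
\def\real{\mathbb{R}}
\def\R{\mathcal{R}}
\def\dis{\mathit{DIS}}
\def\ol{\overline}
\newcommand{\runin}[1]{\vspace{3mm}\noindent{\bfseries\boldmath #1}}

\title{Distribution-Sensitive Relative Approximations by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite point set, and let $\R$ be a family of ranges with VC-dimension $\lambda$ on $X$. A {\em $(\rho,\eps)$-summary} estimates the fraction of $X$ inside any range, with relative error $\eps$ if the fraction exceeds $\rho$ and with absolute error $\rho\eps$ if it does not. Tao and Wang (SoCG 2019) proved that $O(\log\frac1\rho)$ integers and $O(\min\{\frac1\rho, \theta\log\frac1\rho\}\cdot\frac{\lambda}{\eps^2}\log\frac1\rho)$ points suffice for such a summary, where $\theta\in[1,1/\rho]$ is the disagreement coefficient of the input.

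We give a simpler proof. Sort the points by the size of the smallest range that contains them, cut the list at positions $|X|/2, |X|/4, \ldots$, and take equally many samples from each block. The analysis consists of two lemmas of a few lines each. It also gives a sharper bound: three integers and $O(\theta\log\frac{2}{\theta\rho}\cdot\frac{\lambda}{\eps^2}\log(2\theta))$ points.
\end{abstract}

\section{Introduction} \label{sec::intro}

A {\em summary} stands in for a data set that is too large to keep or to transmit, and answers questions about it approximately. This paper is about summaries for counting the points in a range.

Let $X$ be a set of $n$ points in $\real^d$ and $\R$ a family of ranges. Write $\R|_X=\{X\cap h\mid h\in\R\}$, and let $\lambda$ be the VC-dimension of the range space $(X,\R|_X)$. For a non-empty set or multiset $Y$ of points, put
\[
    \ol{Y}(h) = |Y\cap h|/|Y|,
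\]
counting points with multiplicity. For $0<\rho,\eps<1$, a {\em $(\rho,\eps)$-summary} is a structure from which one can compute, for each $h\in\R$, a number $\tau$ with
\begin{equation} \label{eqn::guarantee}
    |\tau-\ol{X}(h)| \le \eps\cdot\max\{\rho,\ol{X}(h)\}.
\end{equation}
We want the structure to be small.

\subsection{Previous Results} \label{sec::intro-prev}

We write $\log$ for $\log_2$. As usual, a factor $\log\frac1\rho$ inside $O(\cdot)$ is taken to be at least 1. We assume $\lambda\ge1$; if $\lambda=0$, all ranges cover the same points, and two integers give the exact answer.

\runin{Uniform Sampling.} The basic tool is a theorem of Li, Long, and Srinivasan \cite{lls01}, in the form given in \cite{hs11}. There is an absolute constant $c$ with the following property. Let $0<p,\alpha,\delta<1/2$, and let $S$ consist of
\begin{equation} \label{eqn::lls}
    s \ge \frac{c}{p\alpha^2}\Big(\lambda\log\frac1p+\log\frac1\delta\Big)
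\end{equation}
independent uniform samples from a non-empty $Y\subseteq X$. Then, with probability at least $1-\delta$, every $h\in\R$ satisfies $|\ol{S}(h)-\ol{Y}(h)|\le\alpha\max\{p,\ol{Y}(h)\}$. Taking $Y=X$ gives a $(\rho,\eps)$-summary with $O(\frac1\rho\cdot\frac{\lambda}{\eps^2}\log\frac1\rho)$ points.

\runin{The Theorem of Tao and Wang.} The factor $1/\rho$ can be replaced by one that depends on the input. Suppose that $\rho\ge\sigma_{min}=\min_{h\in\R}\ol{X}(h)$, and let $\theta=\theta_X(\rho)$ be the disagreement coefficient (see Section~\ref{sec::coeff}). The main theorem of Tao and Wang \cite[Theorem 1]{tw19} states that some $(\rho,\eps)$-summary consists of $O(\log\frac1\rho)$ integers and
\begin{equation} \label{eqn::tw}
    O\left(\min\Big\{\frac1\rho,\ \theta\log\frac1\rho\Big\}\cdot\frac{\lambda}{\eps^2}\log\frac1\rho\right)
\end{equation}
points of $X$.

Their construction runs in rounds. A round samples from the points on which the surviving ranges disagree, and then eliminates the ranges that look large. Because the survivors depend on the earlier samples, the proof needs a two-sided invariant that ties survival to the true size of a range. A query replays the rounds to choose one of the samples, and two further propositions show that the choice is adequate. Two more lemmas lead to the size bound, in which the two terms of the minimum are derived separately.

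\runin{Non-Uniform Sampling in Related Problems.} The work closest to ours is an active learning algorithm of Ailon, Begleiter, and Ezra \cite[Section 3]{abe14}, which predates \cite{tw19}. To estimate the difference in error between any classifier and a fixed pivot, they consider balls of doubling radii around the pivot. The differences between the disagreement regions of consecutive balls serve as strata, and \cite{lls01} is applied to each stratum with $p$ about $1/\theta$. We have not seen the connection recorded, but their argument can be adapted to range counting, where it gives $O(\theta\log\frac1\rho\cdot\frac{\lambda}{\eps^2}\log(2\theta))$ points. We therefore treat it as a second known route to \eqref{eqn::tw}. Kupavskii and Zhivotovskiy \cite{kz20} use a related decomposition by range size to construct $\eps$-nets.

One can also approach the problem through sensitivity sampling \cite{ls10,fl11}. On top of \cite{lls01}, that framework needs a bound on the total sensitivity, a VC-dimension bound for the level sets of the reweighted ranges, and an integration over those level sets; see \cite{ap24}.

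\subsection{Our Results} \label{sec::intro-ours}

\runin{A Proof by Sorting.} We prove the theorem of Tao and Wang from one observation: $X$ can be ordered so that every range $h$ covers only points among the first $3\theta\max\{\rho n,|X\cap h|\}$. Given this order, it is enough to cut the list into halves, quarters, and so on, and to sample each block once. There are no rounds and no invariant, and all queries are answered by the same weighted count.

\runin{A Sharper Bound.} Under the same hypothesis as in \cite{tw19}, our summary has three integers and
\begin{equation} \label{eqn::ours}
    O\left(\theta\log\frac{2}{\theta\rho}\cdot\frac{\lambda}{\eps^2}\log(2\theta)\right)
\end{equation}
points. This one expression implies both halves of \eqref{eqn::tw}.

\runin{Relation to Earlier Ideas.} The idea of sampling equally from disjoint strata, arranged so that a small range misses the large ones, is due to \cite{abe14}, and so is the factor $\log(2\theta)$. Our sorting key is the reciprocal of the sensitivity of \cite{ls10}. Thinning a sorted list at geometric rates is standard for relative-error quantiles; see the overview in \cite{ckltv23}.

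Our step is to define the strata by {\em position in a list}. This removes three things from the route through \cite{abe14}:
\begin{itemize}
    \item[$-$] The pivot, the balls, and their disagreement regions no longer define the strata. A single ball appears, in the proof of Lemma~\ref{lmm::prefix}.
    \item[$-$] We estimate a count rather than a difference from the pivot, so ranges are not split into signed parts, and there are no auxiliary range spaces.
    \item[$-$] The number of strata drops to $\lceil\log\frac{2}{\theta\rho}\rceil$, so the term $1/\rho$ in \eqref{eqn::tw} needs no separate treatment.
\end{itemize}
Like \cite{tw19} and \cite{abe14}, we rely on the uniform sampling bound, which does not involve $\theta$. We need only its existence form (Proposition~\ref{prop::sample}). For readers who prefer to assume nothing beyond Sauer's lemma and Hoeffding's inequality, the appendix proves that form as well.

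\section{Disagreement Coefficients} \label{sec::coeff}

The disagreement coefficient comes from Hanneke \cite{h07}, with a precursor in \cite{a87}. We recall the version for finite range spaces from \cite{tw19}.

For $\R'\subseteq\R$, let $\dis(\R')$ be the set of points that belong to some but not all of the ranges in $\R'$. For $h\in\R$ and $r>0$, the ball $B(h,r)$ consists of the ranges in $\R$ that differ from $h$ on at most $rn$ points of $X$. For $\rho\ge\sigma_{min}$,
\[
    \theta_X(\rho) = \min_{h\in\R:\ \ol{X}(h)\le\rho}\ \max\left\{1,\ \sup_{r>\rho}\frac{|X\cap\dis(B(h,r))|}{rn}\right\}.
\]
We abbreviate this to $\theta$; clearly $1\le\theta\le1/\rho$. The quantity being minimized depends only on $X\cap h$, so some range $h^*$ attains the minimum. This range satisfies
\begin{equation} \label{eqn::hstar}
    |X\cap h^*|\le\rho n
    \qquad\text{and}\qquad
    |X\cap\dis(B(h^*,r))|\le\theta rn \quad\text{for all } r>\rho.
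\end{equation}

\section{Small {\boldmath $(\rho,\eps)$}-Summaries by Sorting} \label{sec::summary}

Setting $p=1/K$ and $\delta=1/3$ in \eqref{eqn::lls} gives the only outside fact that we use.

\begin{proposition}[\cite{lls01}] \label{prop::sample}
    For any $K\ge3$ and $0<\alpha<1/2$, there is an integer $s=O(\frac{K\lambda}{\alpha^2}\log K)$ such that every non-empty $Y\subseteq X$ has a multiset $S$ of $s$ of its points with
    \[
        |\ol{S}(h)-\ol{Y}(h)| \le \alpha\big(\ol{Y}(h)+1/K\big) \qquad\text{for all } h\in\R.
    \]
\end{proposition}

\subsection{Algorithms}

\subsubsection{Building the Summary}

Let $t=\lceil\log\frac{2}{\theta\rho}\rceil$. Then $t\ge1$ and $n/2^{t-1}\le\theta\rho n$.
\begin{enumerate}
    \item {\bf Sort.} Give each $x\in X$ the {\em key} $\min\{|X\cap h| : x\in h\in\R\}$, or $\infty$ if no range contains $x$. List $X$ as $x_1,\ldots,x_n$ in non-decreasing order of key.

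    \item {\bf Cut.} Partition $X$ into the blocks
    \[
        X_i=\{x_k \mid n/2^i<k\le n/2^{i-1}\} \quad (1\le i<t),
        \qquad
        X_t=\{x_k\mid k\le n/2^{t-1}\}.
    \]
    Empty blocks are ignored from now on.

    \item {\bf Sample.} Apply Proposition~\ref{prop::sample} to each $X_i$ with $K=3\theta$ and $\alpha=\eps/3$, and call the result $S_i$.
\end{enumerate}
We store the samples $S_i$ and the three integers $n$, $t$, and $s$. The block sizes $|X_i|$ can be recovered from $n$ and $t$.

\subsubsection{Answering a Query}

For a range $h\in\R$, return
\[
    \tau=\frac1n\sum_i |X_i|\cdot\ol{S_i}(h).
\]

\subsection{Analysis}

\subsubsection{Correctness}

Fix a range $h\in\R$, and let $M=\max\{\rho n,|X\cap h|\}$.

\begin{lemma} \label{lmm::prefix}
    If $x_k\in h$, then $k\le3\theta M$.
\end{lemma}

\begin{proof}
    The key of $x_k$ is at most $M$. As the list is sorted, each $x\in\{x_1,\ldots,x_k\}$ lies in some range $g$ with $|X\cap g|\le M$. Also $|X\cap h^*|\le M$, so both $g$ and $h^*$ belong to $B(h^*,2M/n)$. Hence $x$ lies in $h^*$ or in $\dis(B(h^*,2M/n))$. Since $2M/n>\rho$, \eqref{eqn::hstar} gives $k\le M+2\theta M\le3\theta M$.
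\end{proof}

\begin{lemma} \label{lmm::error}
    The estimate $\tau$ satisfies \eqref{eqn::guarantee}.
\end{lemma}

\begin{proof}
    A block that misses $h$ contributes 0 to both $\tau$ and $\ol{X}(h)$. Let $J$ index the blocks that meet $h$. The block containing $x_k$ ends no later than position $\max\{2k,\theta\rho n\}$. By Lemma~\ref{lmm::prefix}, the blocks in $J$ thus lie within the first $6\theta M$ positions, and $\sum_{i\in J}|X_i|\le6\theta M$. Therefore
    \begin{align*}
        n\,|\tau-\ol{X}(h)|
        &\le \sum_{i\in J}|X_i|\cdot|\ol{S_i}(h)-\ol{X_i}(h)| \\
        &\le \frac\eps3\sum_{i\in J}\Big(|X_i\cap h|+\frac{|X_i|}{3\theta}\Big)
        \ \le\ \frac\eps3\,(M+2M)\ =\ \eps M. \qedhere
    \end{align*}
\end{proof}

\subsubsection{Bounding the Size}

There are at most $t$ samples, each with $s=O(\frac{\theta\lambda}{\eps^2}\log(2\theta))$ points, which gives \eqref{eqn::ours}. From $1\le\theta\le1/\rho$ and $\log y\le y$, we get
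\[
    \theta\log\frac{2}{\theta\rho}\le\min\Big\{\frac2\rho,\ \theta\log\frac2\rho\Big\}
    \qquad\text{and}\qquad
    \log(2\theta)\le\log\frac2\rho.
\]
So \eqref{eqn::ours} implies \eqref{eqn::tw}, and we have proved:

\begin{theorem} \label{thm::main}
    Let $(X,\R|_X)$ have VC-dimension $\lambda$, let $0<\rho,\eps<1$ with $\rho\ge\sigma_{min}$, and let $\theta=\theta_X(\rho)$. There is a $(\rho,\eps)$-summary made of three integers and
    $O(\theta\log\frac{2}{\theta\rho}\cdot\frac{\lambda}{\eps^2}\log(2\theta))$
    points of $X$. In particular, the number of points is
    $O(\min\{\frac1\rho,\theta\log\frac1\rho\}\cdot\frac{\lambda}{\eps^2}\log\frac1\rho)$.
\end{theorem}

\subsubsection{Remarks}

\noindent{\bf Remark 1 (Random Construction).} Let $0<\delta<1/2$. Step 3 can be carried out by drawing $s=O(\frac{\theta}{\eps^2}(\lambda\log(2\theta)+\log\frac t\delta))$ independent uniform points from each block. By \eqref{eqn::lls} and a union bound over the blocks, the result is a $(\rho,\eps)$-summary with probability at least $1-\delta$.

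\runin{Remark 2 (Sample-Based Summaries).} Our summary is {\em sample-based} in the sense of \cite{tw19}: it answers 0 for a range that contains no stored point. For such summaries, the factor $\theta\log\frac{2}{\theta\rho}$ cannot be lowered, as a special case of a construction in \cite{kz20} shows.

Fix integers $q,\ell\ge2$. Partition $X$ into $q\ell$ ranges, with $q$ of each size $1,2,4,\ldots,2^{\ell-1}$. Add the empty range, and set $\rho=1/n$. Then $\lambda=1$. Taking the empty range as the center shows that $\theta\le2q$. Taking $r=2/n$ around any admissible center shows that $\theta\ge q/2$. A sample-based $(\rho,1/2)$-summary must store a point from every non-empty range, and hence at least $q\ell=\Omega(\theta\log\frac{2}{\theta\rho})$ points.

\appendix

\section*{Appendix}

\section{Proof of Proposition~\ref{prop::sample}}

This appendix can be skipped by anyone who accepts \cite{lls01}. Its techniques are standard: the packing bound and chaining of Dudley \cite{d78}, and repeated halving \cite{mww93}. Similar arguments for relative approximations appear in \cite{hs11,e16,cm22}.

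We use two textbook facts. Sauer's lemma says that, for $q\ge\lambda$, the ranges cut out at most $(eq/\lambda)^\lambda$ subsets from any $q$ or fewer points of $X$. Hoeffding's inequality says that, for independent random signs, $|\sum_j\pm c_j|$ exceeds $(2z\sum_jc_j^2)^{1/2}$ with probability at most $2e^{-z}$. In the first two steps below, $Z$ is a multiset of $m$ points of $X$, and $D(g,h)$ is the number of its points on which $g$ and $h$ differ.

\runin{Packing.} Let $u\ge3$, and let $N\subseteq\R$ be non-empty with $D(g,h)>m/u$ for all distinct $g,h\in N$. We claim that
\begin{equation} \label{eqn::packing}
    \ln|N|\le2\lambda\ln(3eu).
\end{equation}
Write $|N|=e^{a\lambda}$; we may assume $a\ge1$. Draw $q=\lceil2ua\lambda\rceil\le3ua\lambda$ independent uniform points from $Z$. Two given members of $N$ agree on all of them with probability at most $e^{-q/u}\le|N|^{-2}$. So some draw distinguishes all members of $N$, and Sauer's lemma gives $e^a\le3eua$. Since $a\le e^{a/2}$, the claim follows.

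\runin{Halving.} Let $m$ be even. We claim that some $Z'\subseteq Z$ of size $m/2$ satisfies
\begin{equation} \label{eqn::halving}
    |\ol{Z'}(h)-\ol{Z}(h)|\le\sqrt{A/m}\cdot\big(\ol{Z}(h)+1/K\big) \qquad\text{for all } h\in\R,
\end{equation}
where $A=c'K\lambda\log K$ for an absolute constant $c'\ge1$.

Pair up the points of $Z$, and form $Z'$ by keeping one random point from each pair, independently. Let $\Delta(h)=2|Z'\cap h|-|Z\cap h|$. For any two sets $g$ and $g'$, the difference $\Delta(g)-\Delta(g')$ has the form $\sum_j\pm c_j$, with one term per pair and $\sum_jc_j^2\le2D(g,g')$.

For $k\ge0$, let $N_k$ be a maximal set as in the packing step with $u=4^kK$, and let $N_{-1}=\{\emptyset\}$. Put $z_k=\ln(2\cdot4^{k+1}|N_k||N_{k-1}|)$, which is $O((k+1)\lambda\log K)$ by \eqref{eqn::packing}. By Hoeffding's inequality, with probability at least $1-\sum_{k\ge0}4^{-k-1}>0$,
\[
    |\Delta(g)-\Delta(g')|\le2\sqrt{z_k\,D(g,g')}
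    \qquad\text{for all } k\ge0,\ g\in N_k,\ g'\in N_{k-1}.
\]
Fix such a $Z'$. Given $h\in\R$, let $L=|Z\cap h|+m/K$. By maximality, there is $h_k\in N_k$ with $D(h,h_k)\le m/(4^kK)$; set $h_{-1}=\emptyset$. Then $D(h_k,h_{k-1})\le5L/4^k$ for all $k\ge0$, and $\Delta(h_k)=\Delta(h)$ for large $k$. Telescoping, and then using $L\ge m/K$, we get
\[
    |\Delta(h)|\le\sum_{k\ge0}2\sqrt{5Lz_k/4^k}=O\big(\sqrt{L\lambda\log K}\big)\le L\sqrt{A/m}
\]
for a large enough $c'$. Dividing by $m$ gives \eqref{eqn::halving}.

\runin{Iterating.} Let $s$ be the least power of two with $s\ge100A/\alpha^2$. Start from a multiset $Z$ of size $2^b\ge s$ in which the points of $Y$ have multiplicities as equal as possible. Then $|\ol{Z}(h)-\ol{Y}(h)|\le|Y|/2^b$. Choose $b$ so large that, for every $h$, the ratio of $\ol{Z}(h)+1/K$ to $\ol{Y}(h)+1/K$ lies within $1\pm\alpha/4$.

Now halve $Z$ until a multiset $S$ of $s$ points remains. By \eqref{eqn::halving}, halving at size $m$ multiplies $\ol{Z}(h)+1/K$ by a factor within $1\pm\sqrt{A/m}$. Over $m=2s,4s,\ldots$, these deviations add up to at most $\sqrt{A/s}/(\sqrt2-1)<\alpha/4$. Hence the ratio of $\ol{S}(h)+1/K$ to $\ol{Y}(h)+1/K$ lies between $1-\alpha/2$ and $e^{\alpha/2}\le1+\alpha$, which proves the proposition. \qed

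\end{document}
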